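\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathtools}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\even}{\mathfrak g_{\bar0}}
\newcommand{\odd}{\mathfrak g_{\bar1}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\nn}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\rr}{\mathfrak r}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\UE}{\mathfrak U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\at}{at}
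\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\DS}{DS}
\newcommand{\fsdim}{\sdim_{\mathrm f}}
\newcommand{\fdim}{\dim_{\mathrm f}}
\newcommand{\sm}{\mathrm{sm}}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The Kac--Wakimoto theorem for Harish-Chandra supermodules]{Beyond the Discrete Series: Hodge Gradings, a Decomposition Theorem, and the Kac--Wakimoto Theorem for Harish-Chandra Supermodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results for arbitrary real forms of $\gl(m|n)$ and $\osp(m|2n)$.

First, we prove a decomposition theorem: in equal rank, the derived Zuckerman functors of any simple highest weight supermodule are semisimple and satisfy hard Lefschetz. The infinitesimal character may be singular and of any atypicality.

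Second, we extend Schmidt's formal superdimension from the holomorphic discrete series to all Harish-Chandra supermodules of linear groups, and we prove the Kac--Wakimoto theorem in this generality. If the $L$-packet supercharacter of a simple Harish-Chandra supermodule is not identically zero, then its formal superdimension is nonzero exactly when the supermodule is maximally atypical.

The proofs rest on polarized Hodge gradings of simple highest weight supermodules, which we construct from Kostant's Laplacian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent
Let $\gg$ be $\gl(m|n)$ or $\osp(m|2n)$. The even and odd parts of a finite-dimensional simple $\gg$-supermodule $F$ often have the same dimension. Kac and Wakimoto~\cite{KW} predicted when this happens, and Serganova~\cite{Ser} confirmed their prediction:
\begin{equation}\label{eq:KW}
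\sdim F\neq0\quad\Longleftrightarrow\quad\at(F)=\defect(\gg).
\end{equation}
Here $\defect(\gg)$ is the defect of $\gg$ and $\at(F)$ is the degree of atypicality. The latter depends only on the infinitesimal character, so the right-hand side makes sense for every simple supermodule. One would therefore like a version of~\eqref{eq:KW} for all irreducible representations of a real Lie supergroup.

Schmidt~\cite{Sch} recently took the first step. He considers unitarizable highest weight supermodules whose even constituents all lie in the relative holomorphic discrete series. He replaces dimensions by Harish-Chandra's formal degrees and proves~\eqref{eq:KW} for the resulting \emph{formal superdimension}. For integral weights, his proof shows that a single derived Zuckerman functor turns such a supermodule into a finite-dimensional simple one.

A general simple Harish-Chandra supermodule has no highest weight, is not unitarizable, and is not semisimple over $\even$. Its derived Zuckerman functors occupy many degrees and have many composition factors, whose superdimensions have both signs. We show that these contributions nevertheless never cancel. For Lie algebras, statements of this kind come from the decomposition theorem for perverse sheaves~\cite{BBD}. Beilinson--Bernstein localization fails at atypical infinitesimal characters, and most of our work goes into proving a decomposition theorem there.

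\subsection{Results}
We address two questions.
\begin{itemize}
\item Does cohomological induction preserve semisimplicity (Theorem~\ref{thmA})?
\item Which simple Harish-Chandra supermodules have nonzero formal superdimension (Theorem~\ref{thmB})?
\end{itemize}

\subsubsection*{Setting}
Let $G$ be a connected finite cover of $GL(m)\times GL(n)$ or $SO(m)\times Sp(2n)$, and let $T$ be its diagonal torus, with Lie algebra $\hh$. For connected reductive subgroups $H\subseteq H'$ of $G$, the Zuckerman functor $\Gamma_H^{H'}$ is the right adjoint of the forgetful functor from $(\gg,H')$-supermodules to $(\gg,H)$-supermodules.

\subsubsection*{(A) The decomposition theorem}

\begin{bigthm}\label{thmA}
Let $T\subseteq K\subseteq G$ with $K$ connected and reductive, and set $r=\frac12\dim K/T$. Let $L$ be a simple highest weight $(\gg,T)$-supermodule for any Borel subalgebra containing $\hh$.
\begin{enumerate}
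\item[(a)] There is a class $\eta\in H^2(\gg,\hh;\CC)$ such that $\eta^i\colon R^{r-i}\Gamma_T^K(L)\to R^{r+i}\Gamma_T^K(L)$ is bijective for all $i\geq0$. In the derived category, $R\Gamma_T^K(L)\cong\bigoplus_iR^i\Gamma_T^K(L)[-i]$.
\item[(b)] Every $R^i\Gamma_T^K(L)$ is a semisimple $(\gg,K)$-supermodule of finite length.
\end{enumerate}
\end{bigthm}

As in the Hodge-theoretic proofs of the geometric theorem~\cite{dCM}, semisimplicity comes from a polarization. We construct a grading of $L$ on whose pieces the contravariant form is definite, with alternating signs (Theorem~\ref{thm:hodge}). The model is the sign rule conjectured for real reductive groups by Schmid and Vilonen~\cite{SV}; see also~\cite{ALTV,DV}. Our construction is linear algebra. It needs the two factors of $\even$ to be graded in opposite directions, because the supertrace form has opposite signs on them.

\subsubsection*{(B) The Kac--Wakimoto theorem}
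Let $K\subseteq G$ be the complexified maximal compact subgroup of a connected real form of $G$. A \emph{Harish-Chandra supermodule} is a $(\gg,K)$-supermodule $M$ of finite length. The $\gg$-supermodules
\[
R^j\Gamma_K^G(M)\cong\bigoplus_{F_0\in\operatorname{Irr}G}F_0\otimes H^j(\even,K;M\otimes F_0^*)
\]
are finite-dimensional. We call $M$ \emph{cohomological} if one of them is nonzero. Their alternating sum always vanishes when $K$ has smaller rank than $G$, so we assume $T\subseteq K$ and set $q=\frac12\dim G/K$.

For an $(\even,K)$-module $X$ of finite length, put
\[
\fdim X\coloneqq(-1)^q\sum_j(-1)^j\dim R^j\Gamma_K^G(X).
\]
This is additive in short exact sequences. On the discrete series it is the formal degree, normalized as in~\cite{Sch}; see~\cite[Chapter~II, \S5]{BoW}. We define the \emph{formal superdimension} and the \emph{$L$-packet supercharacter} of $M$ by
\begin{equation}\label{eq:def}
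\fsdim M\coloneqq\fdim M_{\bar0}-\fdim M_{\bar1},
\qquad
\Theta_M\coloneqq\sum_j(-1)^j\sch R^j\Gamma_K^G(M).
\end{equation}
Both depend only on the $\even$-composition factors of $M$, and $\fsdim M=(-1)^q\Theta_M(0)$. On holomorphic discrete series supermodules they agree with the invariants of the same names in~\cite{Sch}.

\begin{bigthm}\label{thmB}
Let $M$ be a simple Harish-Chandra supermodule.
\begin{enumerate}
\item[(a)] All $R^j\Gamma_K^G(M)$ are semisimple, and $\Theta_M\neq0$ if and only if $M$ is cohomological.
\item[(b)] With $F$ running over the finite-dimensional simple supermodules,
\[
|\fsdim M|=\sum_j\sum_F\,[R^j\Gamma_K^G(M):F]\;|\sdim F|.
\]
\item[(c)] If $\Theta_M$ is not identically zero, then
\[
\fsdim M\neq0\quad\Longleftrightarrow\quad\at(M)=\defect(\gg).
\]
\end{enumerate}
\end{bigthm}

If $\Theta_M=0$, then $\fsdim M=0$ trivially. This case already occurs for the irreducible principal series of $SL(2,\RR)$, so the hypothesis in~(c) cannot be dropped. The theorem covers $\mathfrak u(p,q|r,s)$, $\osp(p,q|2n;\RR)$ and $\osp^*(2m|2r,2s)$ in all signatures, including those with two noncompact factors and no nontrivial unitarizable supermodules. For unitarizable supermodules the criterion becomes explicit, and no discrete series assumption remains.

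\begin{bigcor}\label{corC}
Let $M$ be a simple Harish-Chandra supermodule whose restriction to $\even$ is unitarizable. Then $\fsdim M\neq0$ if and only if $M$ is maximally atypical and at least one $\even$-constituent of $M$ has the infinitesimal character of a finite-dimensional $G$-module.
\end{bigcor}

Two cases considered in~\cite{Sch} are not treated here: the exceptional Lie superalgebras, and the nonintegral weights that arise on nonlinear covering groups.

\subsection{Leitfaden}
Section~\ref{sec:hodge} constructs the Hodge gradings. Section~\ref{sec:parity} proves parity vanishing in category $\cO$ and a $\partial\bar\partial$-lemma for the complexes computing $\Ext$. Section~\ref{sec:zuck} applies K\"ahler geometry to Zuckerman functors and proves Theorem~\ref{thmA}(a). Section~\ref{sec:dec} proves Theorem~\ref{thmA}(b), and Section~\ref{sec:KW} proves Theorem~\ref{thmB} and Corollary~\ref{corC}.

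\subsection{Conventions}
Sesquilinear forms are conjugate-linear in the second variable, and $\dagger$ denotes the adjoint for a positive definite form. We fix an arbitrary positive system $\Delta_{\bar0}^+$ of $\even$. Borel subalgebras $\bb=\hh\oplus\nn$ are understood to have these positive even roots. Category $\cO$ consists of supermodules with real weights, and $L_\bb(\mu)$ is the simple one of $\bb$-highest weight $\mu$. Groups $\Ext$ between such supermodules are taken among weight supermodules.

We choose a function $\varepsilon$ from weights to $\ZZ_2$ such that $\varepsilon(\mu+\gamma)-\varepsilon(\mu)$ is the parity of $\gamma$ for every root $\gamma$. We assume that vectors of weight $\mu$ have parity $\varepsilon(\mu)$. Every simple supermodule satisfies this after a parity reversal, and Zuckerman functors preserve the condition. All submodules are then automatically graded.

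\section{Hodge gradings on highest weight supermodules}\label{sec:hodge}
\noindent
We define Hodge gradings, derive the K\"ahler identities that they imply, and use these identities to construct a Hodge grading one weight space at a time.

\subsection{Definition}
Realize $\gg$ on its standard supermodule $V$, with invariant form $(x,y)=\str(xy)$. Declare the standard weight basis of $V$ orthonormal. Let $J$ act by $1$ on $V_{\bar0}$ and by $-i$ on $V_{\bar1}$, and set $\omega(x)=Jx^\dagger J^{-1}$. On each of $\even$ and $\odd$ this is a scalar multiple of the conjugate supertranspose, so it preserves $\gg$. It extends to a conjugate-linear antiautomorphism of $\UE(\gg)$, and on $\even$ it defines the compact real form.

Attach a number $p_\gamma$ to each root, subject to $p_\gamma+p_{-\gamma}=1$, by
\[
p_\gamma=\tfrac12\quad(\gamma\text{ odd}),\qquad
p_\alpha=\begin{cases}0,&\alpha\in\Delta_{\bar0}^+,\ (\alpha,\alpha)>0,\\1,&\alpha\in\Delta_{\bar0}^+,\ (\alpha,\alpha)<0.\end{cases}
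\]
The roots with $p_\alpha=0$ form a positive system of $\even$. It follows that
\begin{equation}\label{eq:p}
p_\gamma+p_\delta-p_{\gamma+\delta}\in\{0,1\}\qquad\text{whenever $\gamma,\delta,\gamma+\delta$ are roots.}
\end{equation}
For $\gamma$ odd or in $\Delta_{\bar0}^+$, choose $e_\gamma\in\gg^\gamma$ with $\operatorname{tr}(e_\gamma e_\gamma^\dagger)=1$ and put $f_\gamma=i^{2p_\gamma}\omega(e_\gamma)$. Then $(e_\gamma,f_\gamma)=1$. This is clear for even $\gamma$. For odd $\gamma$, write $e_\gamma=A+B$ with $A\colon V_{\bar1}\to V_{\bar0}$ and $B\colon V_{\bar0}\to V_{\bar1}$. Then $f_\gamma=A^\dagger-B^\dagger$, and $\str(e_\gamma f_\gamma)=\operatorname{tr}AA^\dagger+\operatorname{tr}BB^\dagger=1$.

A simple $L\in\cO$ carries a nondegenerate sesquilinear Shapovalov form $S$ with $S(xu,v)=S(u,\omega(x)v)$. Distinct weight spaces are orthogonal, and
\begin{equation}\label{eq:S}
S(e_\gamma u,v)=i^{2p_\gamma}S(u,f_\gamma v).
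\end{equation}

\begin{definition}
A \emph{Hodge grading} of $(L,S)$ is an $\hh$-stable decomposition $L=\bigoplus_{p\in\frac12\ZZ}L^p$ such that:
\begin{enumerate}
\item[(H1)] the $L^p$ are mutually orthogonal, and $i^{-2p}S$ is a positive definite Hermitian form on $L^p$;
\item[(H2)] $\gg^\gamma L^p\subseteq L^{p+p_\gamma}\oplus L^{p+p_\gamma-1}$ for every root $\gamma$.
\end{enumerate}
\end{definition}

The definition does not involve a choice of positive odd roots. We write $\langle\cdot,\cdot\rangle$ for the inner product given by~(H1).

\subsection{The Kostant complex}
Fix $\bb$, with positive roots $\Delta^+$, and let $L=L_\bb(\lambda)$. The cochain complex of $\nn$ is
\[
C=C(\nn,L)=\CC[\xi^\gamma:\gamma\in\Delta^+]\otimes L.
\]
The variable $\xi^\gamma$ has weight $-\gamma$, cohomological degree $1$, and parity opposite to that of $\gamma$. The weight spaces $C_\mu$ are finite-dimensional. The same space is the chain complex of $\nn^-$. Writing $\partial_\gamma=\partial/\partial\xi^\gamma$, the two differentials are
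\[
d=\sum_\gamma\xi^\gamma e_\gamma+\sum_{\gamma,\delta}n_{\gamma\delta}\,\xi^\gamma\xi^\delta\partial_{\gamma+\delta},
\qquad
\partial=\sum_\gamma\partial_\gamma f_\gamma+\sum_{\gamma,\delta}n'_{\gamma\delta}\,\xi^{\gamma+\delta}\partial_\gamma\partial_\delta .
\]
The cubic terms do not depend on $L$. They are determined by the requirement $d^2=\partial^2=0$ for the faithful supermodule $V$. Kostant's formula~\cite{Kos}, for which see~\cite[Section~4]{Cou} in the super case, states that on $C_\mu$
\begin{equation}\label{eq:kostant}
d\partial+\partial d=c(\mu)\coloneqq\tfrac12\bigl((\lambda+2\rho,\lambda)-(\mu+2\rho,\mu)\bigr).
\end{equation}

Give $\xi^\gamma$ the Hodge degree $1-p_\gamma$. Let $\langle\cdot,\cdot\rangle$ be the Fock inner product on $\CC[\xi^\gamma]$, for which $(\xi^\gamma)^\dagger=\partial_\gamma$. Put $S=(-1)^ki^{2p}\langle\cdot,\cdot\rangle$ in cohomological degree $k$ and Hodge degree $p$, and extend $S$ to $C$ as a tensor product. Then $S(\xi^\gamma u,v)=i^{-2p_\gamma}S(u,\partial_\gamma v)$. By~\eqref{eq:S}, the $S$-adjoint of $d$ has the same linear term as $\partial$. It has square zero, so the cubic terms agree as well:
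\begin{equation}\label{eq:adj}
S(du,v)=S(u,\partial v).
\end{equation}

Suppose that $L$ has a Hodge grading. By (H2) and~\eqref{eq:p}, we have $d=d'+d''$, where $d'$ has Hodge degree $1$ and $d''$ has Hodge degree $0$. These are anticommuting differentials, and~\eqref{eq:adj} becomes $\partial=d'^\dagger-d''^\dagger$. The homogeneous components of~\eqref{eq:kostant} give the anticommutation relations
\begin{equation}\label{eq:kahler}
\{d',d''^\dagger\}=\{d'',d'^\dagger\}=0,\qquad\{d',d'^\dagger\}-\{d'',d''^\dagger\}=c(\mu).
\end{equation}

\subsection{Existence}

\begin{theorem}\label{thm:hodge}
Every simple $L\in\cO$ has a Hodge grading, for a suitable normalization of $S$.
\end{theorem}

\begin{proof}
Put $L_\lambda$ in degree $0$ and normalize $S$ to be positive there. Let $\mu<\lambda$, and suppose that all $L_\nu$ with $\nu>\mu$ have been graded so that (H1) and (H2) hold among them. Write $C^k$ for $C^k_\mu$ and $c$ for $c(\mu)$. The spaces $C^k$ with $k\geq1$ involve only such $L_\nu$. They are therefore graded Hilbert spaces, and~\eqref{eq:kahler} holds on $C^2$.

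Since $L$ is simple, $d$ is injective on $C^0=L_\mu$ and $\partial\colon C^1\to C^0$ is surjective. Let $a,b\colon C^1\to C^2$ be the restrictions of $d'$ and $d''$, and put
\[
\Phi\coloneqq d\partial|_{C^1}=c-(a^\dagger-b^\dagger)(a+b).
\]
Then $\partial$ identifies $C^1/\ker\Phi$ with $L_\mu$, and $S(\partial v,\partial w)=S(\Phi v,w)$. We compute $\Phi$.

Let $Z=\ker d'\cap\ker d''\subseteq C^2$. For $z\in Z$, relation~\eqref{eq:kahler} reads
\[
ab^\dagger z=ba^\dagger z=0,\qquad aa^\dagger z-bb^\dagger z=cz .
\]
Since $d'a=0$ and $d''a=-d'b$, the operator $aa^\dagger$ preserves $Z$. Choose a homogeneous orthonormal basis of $Z$ consisting of eigenvectors. For a basis vector $z$, write $aa^\dagger z=sz$ and $bb^\dagger z=tz$, so that $s-t=c$, and put $y_z=a^\dagger z$ and $x_z=b^\dagger z$. All these vectors are mutually orthogonal, with $\|y_z\|^2=s$ and $\|x_z\|^2=t$. They are also orthogonal to $N=\ker a\cap\ker b$. Direct substitution gives
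\[
\Phi y_z=\Phi x_z=sx_z-ty_z,\qquad\Phi|_N=c.
\]
The vector $sx_z-ty_z$ vanishes exactly when $st=0$.

Let $Y$ be the span of $N$ and all $x_z,y_z$. The maps $a$ and $b$ send $Y$ into $Z$ and $Y^\perp$ into $Z^\perp$, so $\Phi$ preserves $Y^\perp$. If $v\in Y^\perp$ and $dv=0$, then $av=-bv$ lies in $Z\cap Z^\perp=0$, whence $v\in N\cap Y^\perp=0$. As $d\Phi=0$, we conclude that $\Phi$ vanishes on $Y^\perp$.

Thus $L_\mu$ has an $S$-orthogonal basis consisting of the following vectors.
\begin{itemize}
\item The vectors $u=\partial y_z=\partial x_z$ with $st\neq0$. If $y_z$ has degree $p$, then $x_z$ has degree $p+1$ and $S(u,u)=st\,i^{2p}$. We put $u$ in degree $p$.
\item If $c\neq0$, the vectors $u=\partial v$, where $v$ runs through a homogeneous orthonormal basis of $N$. If $v$ has degree $p$, then $S(u,u)=-c\,i^{2p}$. We put $u$ in degree $p-1$ if $c>0$, and in degree $p$ if $c<0$.
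\end{itemize}
Then (H1) holds on $L_\mu$. By construction, $\partial\colon C^1\to C^0$ has components of degrees $0$ and $-1$. The formulas $du=sx_z-ty_z$ and $du=cv$ show that $d\colon C^0\to C^1$ has components of degrees $1$ and $0$. These statements are (H2) for all $f_\gamma\colon L_{\mu+\gamma}\to L_\mu$ and all $e_\gamma\colon L_\mu\to L_{\mu+\gamma}$.
\end{proof}

From now on, each simple object of $\cO$ carries a fixed Hodge grading.

\section{Parity and purity}\label{sec:parity}
\noindent
We prove the $\partial\bar\partial$-lemma for the complexes computing $\Ext$ between simple objects of $\cO$. These complexes are infinite products and carry no inner product, so we argue through parity.

\subsection{Pure bicomplexes}
A \emph{bicomplex} is a graded module over the exterior algebra on two generators $d',d''$ of degree $1$. Its cohomology is that of $d=d'+d''$. We call it \emph{pure} if it is the direct sum of a free module and a module on which $d'=d''=0$. The second summand is then isomorphic to the cohomology. The bicomplex has \emph{parity} $e$ if its cohomology lies in degrees congruent to $e$ modulo $2$. Products, duals and tensor products of pure bicomplexes are pure.

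\begin{lemma}\label{lem:split}
An exact sequence $0\to A\to B\to C\to0$ of bicomplexes, with $A$ and $C$ pure, splits in each of the following cases:
\textup{(a)} $A$ and $C$ have the same parity;
\textup{(b)} $B$ is pure.
\end{lemma}

\begin{proof}
Free modules are projective and injective, so we may split off the free parts of $A$ and $C$. What remains of $B$ is a summand $B'$, on which $d'$ and $d''$ are given by maps $H(C)\to H(A)$ of degree $1$. In case~(a) these vanish by parity. In a pure bicomplex, $d'd''x=0$ implies $d'x,d''x\in\operatorname{im}d'd''$, and summands inherit this property. Since $d'd''=0$ on $B'$, the maps also vanish in case~(b).
\end{proof}

\begin{lemma}\label{lem:C}
The bicomplex $C(\nn,L)_\mu$ is $d'$-acyclic if $c(\mu)>0$, is $d''$-acyclic if $c(\mu)<0$, and is pure if $c(\mu)=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:kahler}, the Laplacian of $d'$ is positive definite if $c(\mu)>0$, and that of $d''$ is positive definite if $c(\mu)<0$. If $c(\mu)=0$, the Laplacians coincide, and $d'$, $d''$ vanish on their kernel. On each other eigenspace, $d'$, $d''$ and their adjoints generate a nondegenerate Clifford algebra, so the eigenspace is free.
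\end{proof}

\subsection{Parity vanishing}
For $\gl(m|n)$, the next result is known~\cite{BLW,CS}. Our induction follows the scheme that Cheng--Lam--Wang~\cite{CLW} and Bao--Wang~\cite{BW} use for characters, alternating super duality with odd reflections. The Hodge grading is what carries parity across an odd reflection.

\begin{proposition}\label{prop:parity}
There is a function $\ell$ from the simple objects of $\cO$ to $\ZZ_2$ such that, for every Borel subalgebra $\bb$ and every simple $L$,
\begin{equation}\label{eq:parity}
H^k(\nn,L)_\mu\neq0\quad\Longrightarrow\quad k\equiv\ell(L)+\ell(L_\bb(\mu)).
\end{equation}
If $\beta$ is an isotropic simple root of $\bb$ and $(\mu,\beta)=0$, then
\begin{equation}\label{eq:flip}
\ell(L_\bb(\mu-\beta))=\ell(L_\bb(\mu))+1.
\end{equation}
\end{proposition}

\begin{proof}
If $(\mu,\beta)=0$, then $L_\bb(\mu)_{\mu-\beta}=0$, so $\xi^\beta\otimes v_\mu$ is a nonzero class in $H^1$. Hence~\eqref{eq:parity} for $\bb$ implies~\eqref{eq:flip} for $\bb$.

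\emph{Step 1: odd reflections.} Suppose that~\eqref{eq:parity} holds for $\bb$. We prove it, with the same $\ell$, for the reflection $\bb'=\hh\oplus\nn'$ at an isotropic simple root $\beta$. Recall that $H^k(\nn',L)_\mu$ is $\Ext^k$ from the $\bb'$-Verma supermodule of weight $\mu$ to $L$. If $(\mu,\beta)\neq0$, this is also a $\bb$-Verma supermodule, and there is nothing to prove.

Let $(\mu,\beta)=0$. Then $L_{\bb'}(\mu)=L_\bb(\mu)$, and $c(\mu)$ is the same for both Borel subalgebras. By~\eqref{eq:kostant} we may assume $c(\mu)=0$, and then $c(\mu+j\beta)=0$ for all $j$. Consider
\[
D_\mu=\bigl(\CC[\xi^\gamma:\gamma\in\Delta^+\cup\{-\beta\}]\otimes L\bigr)_\mu,
\]
the cochain complex of $(\bb+\bb',\hh)$ with coefficients in $L\otimes\CC_{-\mu}$. It is a bicomplex by (H2) and~\eqref{eq:p}. The even variables $\xi^{\pm\beta}$ commute with $d'$ and $d''$.

The filtration by powers of $\xi^{-\beta}$ has quotients $C(\nn,L)_{\mu-j\beta}[-j]$ for $j\geq0$. These are pure by Lemma~\ref{lem:C}. By~\eqref{eq:flip}, they all have parity $\ell(L)+\ell(L_\bb(\mu))$. Lemma~\ref{lem:split}(a) shows that $D_\mu$ is pure of this parity. Multiplication by $\xi^\beta$ gives an exact sequence
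\[
0\to D_{\mu+\beta}[-1]\to D_\mu\to C(\nn',L)_\mu\to0 .
\]
All three terms are pure, the last by Lemma~\ref{lem:C} for $\bb'$. The sequence splits by Lemma~\ref{lem:split}(b), which proves~\eqref{eq:parity} for $\bb'$. It therefore suffices to treat one Borel subalgebra.

\emph{Step 2: super duality.} We induct on $\dim V_{\bar1}$. If $V_{\bar1}=0$, then~\eqref{eq:parity} is the parity vanishing of Kazhdan--Lusztig theory, which holds for singular and nonintegral weights by~\cite{Soe1,Soe2}.

Otherwise write $V=E\oplus V_\circ$ in the general linear case and $V=E\oplus V_\circ\oplus E^*$ in the orthosymplectic case, with $E$ an odd line. Let $\hh_\circ\oplus\nn_\circ$ be a Borel subalgebra for $V_\circ$. Replacing $E$ by any finite-dimensional superspace gives a Lie superalgebra
\[
\gg_E=\rr^-\oplus\bigl(\gl(E)\oplus\hh_\circ\bigr)\oplus\rr,\qquad\rr=\nn_\circ\oplus(E\otimes V_\circ^*)\oplus\textstyle\bigwedge^2E,
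\]
where $\bigwedge^2E$ is omitted in the general linear case. Fix $s\in\RR$. For a pair $\nu=(\pi,\mu_\circ)$ of a partition and a real weight of $\hh_\circ$, let $X_E(\nu)$ be the Schur module $S_\pi(E^*)$ twisted by the character $s\str+\mu_\circ$. Let $N_E(\nu)$ be the parabolically induced supermodule and $L_E(\nu)$ its simple quotient.

The multiplicity of $X_E(\nu')$ in $H^k(\rr,L_E(\nu))$ is the same for all $E$ with $X_E(\nu),X_E(\nu')\neq0$. This is super duality for Kostant cohomology~\cite{CKW,CLW}, and we recall the reason. Up to the twist, $N_E(\nu)$ is a sum of Schur functors of $E^*$. The action of $\rr$, read as a map $N_E(\nu)\to\rr^*\otimes N_E(\nu)$, is computed by commuting to the right. The elements of $\gl(E)$ that arise act by permuting tensor factors and by the scalar $s$, so this map is a natural transformation of Schur functors. The maximal submodule is the joint kernel of its iterates ending in $X_E(\nu)$. Hence $C(\rr,L_E(\nu))$ is a fixed complex of Schur functors, evaluated at $E^*$.

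Now regard~\eqref{eq:parity}, for $E$ the odd line and $\nn=\rr$, as a system of linear equations for $\ell$ over $\ZZ_2$. It is enough to solve each finite subsystem whose weights lie in one coset of the root lattice. For a suitable $s$, all these weights are of the form $X_E(\nu)$ with $\pi$ a column. Replace $E$ by a purely even space of large dimension. By Kostant's theorem for $\gl(E)$, the multiplicities above become dimensions of weight spaces of the cohomology of a maximal nilpotent subalgebra of $\gg_E$. Our equations thus become part of the system~\eqref{eq:parity} for $\gg_E$, which is solvable by induction.
\end{proof}

\subsection{Extensions of simple supermodules}
For simple $L,L'\in\cO$, the relative cochain complex
\[
\cD(L,L')=\Hom_\hh\bigl(\textstyle\bigwedge(\gg/\hh)\otimes L,\,L'\bigr)
\]
computes $\Ext(L,L')$. Give $\xi^\gamma$ the Hodge degree $1-p_\gamma$ for every root $\gamma$. As before, $d=d'+d''$, and both summands are derivations for the composition product.

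\begin{proposition}\label{prop:ext}
If $L$ and $L'$ have the same Casimir eigenvalue, then $\cD(L,L')$ is pure of parity $\ell(L)+\ell(L')$.
\end{proposition}

\begin{proof}
Splitting $\gg/\hh=\nn\oplus\nn^-$ gives $\cD(L,L')=\prod_\mu\Hom(A_\mu,B_\mu)$, where $A=\bigwedge\nn^-\otimes L$ and $B=C(\nn,L')$. The $\mu$-component of $d\phi$ involves only the $\nu$-components of $\phi$ with $\nu\geq\mu$. The terms with $\nu=\mu$ come from the action of $\nn^-$ on $L$, the action of $\nn$ on $L'$, and the brackets within $\nn^-$ and $\nn$. They form the differential of the Hom complex from $(A_\mu,\partial)$ to $(B_\mu,d)$. So $\cD(L,L')$ is an inverse limit of iterated extensions of the finite-dimensional bicomplexes $\Hom(A_\mu,B_\mu)$.

On $\Hom(A_\mu,B_\mu)$, the operator $d'$ is formed from the components of higher Hodge degree, namely $d'$ on $B_\mu$ and $-d''^\dagger$ on $A_\mu$. The operator $d''$ is formed from $d''$ on $B_\mu$ and $d'^\dagger$ on $A_\mu$. The number $c(\mu)$ is the same for $L$ and $L'$.

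If $c(\mu)\neq0$, Lemma~\ref{lem:C} shows that $\Hom(A_\mu,B_\mu)$ is acyclic for both $d'$ and $d''$. A bounded double complex with exact rows and columns is a direct sum of squares~\cite{Ste}, that is, free. If $c(\mu)=0$, then $\Hom(A_\mu,B_\mu)$ is pure by Lemma~\ref{lem:C}, and it has parity $\ell(L)+\ell(L')$ by Proposition~\ref{prop:parity}. By Lemma~\ref{lem:split}(a), $\cD(L,L')$ is isomorphic to the product of these bicomplexes.
\end{proof}

\section{Zuckerman functors}\label{sec:zuck}
\noindent
In this section and the next, $K$ and $L$ are as in Theorem~\ref{thmA}, and $\Gamma=\Gamma_T^K$. We realize $R\Gamma(L)$ as the cohomology of a variation of Hodge structure. We then record what we need from the even theory.

\subsection{The de Rham model}
Let $T_c\subseteq K_c$ be the compact forms defined by $\omega$. By the formula of Duflo and Vergne~\cite{DuV,MP},
\begin{equation}\label{eq:model}
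X^i\coloneqq R^i\Gamma(L)=H^i(\kk,\hh;\CC[K]\otimes L),\qquad(u\phi)(k)=\bigl(\operatorname{Ad}(k^{-1})u\bigr)\phi(k)\quad(u\in\UE(\gg)).
\end{equation}
Cochains are $K_c$-finite differential forms on $K_c/T_c$ with values in the flat bundle $K_c\times^{T_c}L$. The formula shows that $\Ann L$ annihilates $X^i$, and that $R^i\Gamma$ commutes with restriction to $\even$. For a simple $K$-module $\tau$, the space $\Hom_K(\tau,X^i)$ is the cohomology of the finite-dimensional bicomplex
\[
\cD(\tau,L)=\Hom_\hh\bigl(\textstyle\bigwedge(\kk/\hh)\otimes\tau,\,L\bigr),
\]
where $\tau$ has Hodge degree $0$.

Give $K_c/T_c$ the complex structure whose holomorphic tangent space is spanned by the root spaces with $p_\alpha=0$. For a suitable $\zeta\in\hh^*$, extended by zero on the root spaces, the cocycle $\eta(x,y)=\zeta([x,y])$ of $(\gg,\hh)$ restricts to an invariant K\"ahler form. Its class is a morphism $L\to L[2]$, which acts on~\eqref{eq:model} by exterior multiplication. For $i\leq r$, let $P^i\subseteq X^i$ be the kernel of $\eta^{r-i+1}$, and set
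\[
S_i(\phi,\psi)=\int_{K_c/T_c}S(\phi\wedge\psi)\wedge\eta^{r-i},\qquad\phi,\psi\in P^i .
\]
Since $\omega$ commutes with $\operatorname{Ad}K_c$, we have $S_i(x\phi,\psi)=S_i(\phi,\omega(x)\psi)$ for all $x\in\gg$.

\begin{proposition}\label{prop:HR}
\leavevmode
\begin{enumerate}
\item[(a)] Each $\cD(\tau,L)$ is pure. In particular, $X^i$ inherits a $K$-stable grading by Hodge degree.
\item[(b)] The map $\eta^i\colon X^{r-i}\to X^{r+i}$ is bijective for all $i\geq0$.
\item[(c)] The form $S_i$ is nondegenerate on every graded $K$-submodule of $P^i$.
\end{enumerate}
\end{proposition}

\begin{proof}
The form $S$ is invariant under the Lie algebra of $K_c$. By (H2), holomorphic tangent vectors act on $L$ with components of degrees $0$ and $-1$, and antiholomorphic ones with components of degrees $1$ and $0$. Together with (H1), these are the axioms of a polarized complex variation of Hodge structure on $K_c\times^{T_c}L$, the integral and half-integral degrees being taken separately. The operators $d'$ and $d''$ are Deligne's $D'$ and $D''$.

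His K\"ahler identities~\cite[\S2]{Zuc} express $d'^\dagger$ and $d''^\dagger$ as commutators of $d''$ and $d'$ with the adjoint of $\eta$. The infinite rank causes no difficulty: the identities have first order and do not use flatness, and $\cD(\tau,L)$ involves only finitely many weight spaces of $L$. They imply that $\{d',d''^\dagger\}=0$, and that the two Laplacians agree and commute with $\eta$. Part~(a) follows as in Lemma~\ref{lem:C}, and (b) follows by passing to harmonic forms. By the Hodge--Riemann relations, the graded pieces of $P^i$ are orthogonal for $S_i$, and on each of them $S_i$ is a nonzero multiple of a positive definite form. This gives~(c).
\end{proof}

By Deligne's criterion~\cite{Del}, part~(b) implies that $R\Gamma(L)$ is the direct sum of its shifted cohomology objects. This proves Theorem~\ref{thmA}(a).

\subsection{Two facts from the even theory}
Let $\cB$ be the flag variety of $G$. For a $D$-module $\cY$ on $\cB$ and a character $\lambda$ of $T$, write $\cY(\lambda)$ for the twist by the corresponding line bundle. When $\lambda+\rho_{\bar0}$ is dominant, taking global sections of $\cY(\lambda)$ is exact and sends simple objects to simple modules or zero. Derived Zuckerman functors correspond to direct images along action maps~\cite{MP}.

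\begin{lemma}\label{lem:even}
If $L_0$ is a simple highest weight $(\even,T)$-module, then each $R^i\Gamma(L_0)$ is semisimple of finite length.
\end{lemma}

\begin{proof}
The module $L_0$ is the space of sections of $\cY(\lambda)$, where $\cY$ is the intersection cohomology $D$-module of a Schubert variety. It is equivariant for a Borel subgroup $B_K\supseteq T$ of $K$. As $B_K/T$ is an affine space, $R\Gamma(L_0)$ corresponds, up to shift, to the direct image along the proper map $K\times^{B_K}\cB\to\cB$. Now apply~\cite{BBD}.
\end{proof}

In particular, each $X^i$ has finite length over $\even$.

\begin{lemma}\label{lem:block}
Let $K$ be as in Theorem~\ref{thmB}, and let $Y$ be a simple $(\even,K)$-module. Suppose that $Y\otimes F_0$ has a cohomological composition factor for some finite-dimensional $G$-module $F_0$. Then $Y$ is a summand of some $R^i\Gamma(L_0)$, where $L_0$ is a simple highest weight module for some Borel subalgebra of $\even$ containing $\hh$.
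\end{lemma}

\begin{proof}
The infinitesimal character of $Y$ is integral. Hence $Y$ is the space of sections of $\cY(\lambda)$, where $\cY$ is a simple $K$-equivariant $D$-module and $\lambda+\rho_{\bar0}$ is dominant. For a simple reflection $s$, let $\pi_s$ be the corresponding $\mathbb P^1$-fibration of $\cB$, and put $\theta_s=\pi_s^*\pi_{s*}$. Say that $\cY'$ is \emph{reached from} $\cY$ if it is a shifted summand of some $\theta_{s_1}\cdots\theta_{s_k}\cY$. Since $H_K^*(\theta_s\cY)\cong H_K^*(\cY)\otimes H^*(\mathbb P^1)$, in this case $H_K^*(\cY')\neq0$ implies $H_K^*(\cY)\neq0$.

We use two results of Lusztig--Vogan theory~\cite{LV}; see also~\cite[Section~4]{LR}. First, the operators $\theta_s$ compute coherent continuation. Thus each composition factor of $Y\otimes F_0$ is the space of sections of a dominant twist of a simple $\cY'$ reached from $\cY$. Second, every simple $\cY$ is reached from a clean one, $\cY_0$, that is, from an extension of a local system on an orbit with no stalks on the boundary.

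If the composition factor attached to $\cY'$ is cohomological, the average of $\cY'$ from $K$ to $G$ is a nonzero $G$-equivariant complex on $\cB$. Its equivariant cohomology $H_K^*(\cY')$ is then nonzero. Hence $H_K^*(\cY)\neq0$, and so $H_K^*(\cY_0)\neq0$. Stabilizers in $K$ have diagonalizable reductive part, so the local system of $\cY_0$ must be trivial. A trivial local system is clean only on a closed orbit. Since $T\subseteq K$, this orbit is $K/B_K$ and passes through a $T$-fixed point of $\cB$.

The functors $\theta_s$ commute with averaging from $B_K$ to $K$. Therefore $\cY$ is a shifted summand of the average of the intersection cohomology $D$-module of a Schubert variety for this fixed point. Taking sections proves the lemma.
\end{proof}

\section{The decomposition theorem}\label{sec:dec}
\noindent
We prove Theorem~\ref{thmA}(b) by induction on the size of $L$, measured by its annihilator. The Hodge--Riemann relations split off the part of $X^i$ that is smaller than $L$. The remaining part is controlled by the even theory.

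\subsection{Small modules}
Put $\UE_0=\UE([\even,\even])$. For a $\UE_0$-module $Y$, let $\delta(Y)$ be the Gelfand--Kirillov dimension of $\UE_0/\Ann Y$. We call $Y$ \emph{small} if $Y=0$ or $\delta(Y)<\delta(L)$. A bimodule is small if it is small as a left module.

Small modules are closed under subquotients, extensions, and tensor products with finite-dimensional modules. Hence a small $\UE_0$-submodule of a $\gg$-supermodule generates a small $\gg$-submodule. In particular, $L$ has no nonzero small $\UE_0$-submodule. We write $X^i_\sm$ for the largest small submodule of $X^i$.

\begin{proposition}\label{prop:small}
The submodule $X^i_\sm$ is graded by Hodge degree. It is the sum of the images of the maps $R^{i-j}\Gamma(L')\to X^i$ induced by classes in $\Ext^j(L',L)$, where $L'$ runs over the small simple $(\gg,T)$-supermodules in $\cO$.
\end{proposition}

\begin{proof}
These images are small, so they lie in $X^i_\sm$. We prove the reverse inclusion in two steps.

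\emph{Step 1: a complex with small cohomology.} Write $\UE=\UE(\gg)$, and let $\mathfrak a\subseteq\UE$ be the annihilator of $\bigoplus_iX^i_\sm$. All $\UE/\mathfrak a$-modules are small, so $X^i_\sm$ is the set of vectors in $X^i$ killed by $\mathfrak a$. The algebra $\UE$ is Noetherian and locally finite for the adjoint action. Hence the bimodule $\UE/\mathfrak a$ has a resolution by bimodules $\UE\otimes N_j$, with finite-dimensional $(\gg,G)$-supermodules $N_j$ and $N_0=\CC$. Put
\[
\Psi(Y)=\Hom_\UE(\UE\otimes N_\bullet,Y)=N_\bullet^*\otimes Y .
\]
There is a natural map $\Psi(Y)\to Y$. For a supermodule $Y$, the cohomology of $\Psi(Y)$ is killed by $\mathfrak a$, and $H^0\Psi(Y)$ consists of all vectors of $Y$ killed by $\mathfrak a$.

Tensoring with $N_j^*$ is exact, preserves injectives, and commutes with $\Gamma$. Together with Theorem~\ref{thmA}(a), this gives
\[
R\Gamma(\Psi L)\cong\Psi(R\Gamma L)\cong\bigoplus_i\Psi(X^i)[-i],
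\]
compatibly with the maps to $R\Gamma(L)$. So the image of $R^i\Gamma(\Psi L)\to X^i$ is $X^i_\sm$. Now $\Psi L$ is a complex in $\cO$. Truncate it above degree $2r$, and project to the generalized Casimir eigenvalue of $L$. We obtain a bounded complex $C$ and a morphism $\phi\colon C\to L$ such that $R^i\Gamma(\phi)$ has image $X^i_\sm$. The composition factors $L_1,\dots,L_t$ of the cohomology of $C$ are small and have the Casimir eigenvalue of $L$.

\emph{Step 2: formality.} We use the argument of~\cite{DGMS}, in the form given for flat bundles in~\cite{Sim}. Fix $\tau$. Let $\cD$ be the dg category with objects $L,L_1,\dots,L_t,\tau$ and with the complexes $\cD(\cdot,\cdot)$ above as morphisms. We set $\cD(\tau,\tau)=\CC$ and allow no other morphisms into $\tau$. Composition is the cup product, preceded by restriction to $\kk$ where necessary.

By Propositions~\ref{prop:ext} and~\ref{prop:HR}(a), all morphism complexes are pure. Therefore the dg functors
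\[
\cD\longleftarrow(\ker d'',d')\longrightarrow\mathcal H\coloneqq(\ker d''/\operatorname{im}d'',\,0)
\]
are quasi-equivalences. They induce equivalences between the homotopy categories of twisted complexes~\cite{BK}.

The complex $C$ is isomorphic to a twisted complex built from shifts of the $L_a$. By Step~1, every element of $\Hom_K(\tau,X^i_\sm)$ is a composite $\phi\circ x$ with $x\colon\tau\to C[i]$. Transport $C$, $\phi$ and $x$ to $\mathcal H$. There $\phi$ is a row and $x$ a column of morphisms of $\mathcal H$, and $\phi\circ x$ is their matrix product. The differential of $\mathcal H$ is zero, so every entry is itself a cohomology class. Consequently
\[
\Hom_K(\tau,X^i_\sm)=\sum_{a,j}\Ext^j(L_a,L)\circ H^{i-j}\cD(\tau,L_a).
\]
This proves the second assertion. Each class on the right is represented by a cochain killed by $d'$ and $d''$, and the homogeneous components of such a cochain are again killed by both. As $\cD(\tau,L_a)$ is finite-dimensional, only finitely many components contribute to a product. The right-hand side is therefore graded.
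\end{proof}

\subsection{The complementary part}
Put $\cA=\UE(\gg)/\Ann L$. This is a primitive algebra. The center of $\even$ acts semisimply on $L$ with finitely many eigenvalues, so $\cA$ is a Harish-Chandra $\UE_0$-bimodule of finite length. If $L_0$ is a simple $\even$-submodule of $L$, then $L$ is a quotient of $\bigwedge\odd\otimes L_0$. Hence $\cA$ has the same associated variety as a primitive quotient of $\UE_0$, namely the closure of a nilpotent orbit $\mathbb O$.

We use the following results of Losev~\cite[Theorems~1.3.1 and~4.1.1]{Los}. There is an exact monoidal functor $B\mapsto B_\dagger$ from Harish-Chandra bimodules supported on $\overline{\mathbb O}$ to finite-dimensional bimodules over a finite $W$-algebra, equivariant under a reductive group $Q$. It kills exactly the small bimodules. Every $Q$-stable sub-bimodule of $B_\dagger$ has the form $B'_\dagger$ for a sub-bimodule $B'\subseteq B$.

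\begin{lemma}\label{lem:compl}
Let $\cA_1,\cA_2$ be prime algebras with homomorphisms from $\UE_0$ that make them Harish-Chandra bimodules with associated variety $\overline{\mathbb O}$. Let $B'\subseteq B$ be $(\cA_1,\cA_2)$-bimodules that are Harish-Chandra over $\UE_0$. Then there is an $(\cA_1,\cA_2)$-sub-bimodule $D\subseteq B$ such that $D\cap B'$ and $B/(D+B')$ are small. Moreover, every proper quotient algebra of $\cA_1$ is small.
\end{lemma}

\begin{proof}
A nonzero ideal of a prime algebra is a faithful left module, so $\cA_j$ has no nonzero small ideal. The radical of the finite-dimensional algebra $(\cA_j)_\dagger$ is $N_\dagger$ for an ideal $N\subseteq\cA_j$. Some power of $N$ is small, hence zero, and so $N=0$. Thus $(\cA_j)_\dagger$ is semisimple. Since $Q$ is reductive, $B'_\dagger$ has a $Q$-stable bimodule complement in $B_\dagger$. Write it as $(D_0)_\dagger$ and take $D=\cA_1D_0\cA_2$.

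For the last assertion, apply this to a nonzero ideal $B'$ of $B=\cA_1$. Then $D\cap B'=0$, so $D=0$ by primeness.
\end{proof}

\begin{lemma}\label{lem:E}
There is a nonzero $\UE(\even)$-sub-bimodule $E\subseteq\cA$ such that $EL$ is a semisimple $\even$-module.
\end{lemma}

\begin{proof}
Take $E$ simple. The center of $\even$ acts on it by scalars from both sides, so $E$ is simple over $\UE_0$, and its left annihilator $I\subseteq\UE_0$ is prime. The submodule $EL\subseteq L$ is nonzero and has no nonzero small submodule. In particular, $E$ is not small. If $\UE_0/\mathfrak c$ is small for an ideal $\mathfrak c$, then $\mathfrak cE\neq0$, so $\mathfrak cE=E$. Hence $EL$ has no nonzero small quotient.

Let $M_0$ be the Verma module of $\UE_0$ with highest weight $0$. By~\cite{BG}, taking locally $\operatorname{ad}$-finite linear maps from $M_0$ is an equivalence from the integral category $\cO$ of $\UE_0$ to the Harish-Chandra bimodules with trivial right infinitesimal character. It preserves left annihilators. The image of $L$ is a simple $(\cA,\UE_0)$-bimodule, so its right annihilator $I'$ is prime. The image of $EL$ is thus a $(\UE_0/I,\UE_0/I')$-bimodule without nonzero small sub-bimodules or quotients. By Lemma~\ref{lem:compl}, each of its sub-bimodules has a complement.
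\end{proof}

\begin{proposition}\label{prop:large}
Let $X$ be a direct summand of $X^i$ with no nonzero small submodule and no nonzero small quotient. Then $X$ is semisimple.
\end{proposition}

\begin{proof}
By induction on the length, it suffices to split a surjection $\pi\colon X\to Y$ with $Y$ simple. The space $E$ of Lemma~\ref{lem:E} is $\operatorname{Ad}K$-stable. By~\eqref{eq:model}, $EX$ lies in the image of $R^i\Gamma(EL)\to X^i$. It is therefore a semisimple $\even$-module by Lemma~\ref{lem:even}. Choose an $\even$-linear section $\sigma$ of the surjection $EX\to EY$.

Put $B=\cA\otimes_{\UE_0}E\cA$, and let $m\colon B\to\cA$ be the multiplication map. Define an $\cA$-linear map
\[
\psi\colon B\otimes_\cA Y\to X,\qquad a\otimes e\otimes y\mapsto a\,\sigma(ey).
\]
Then $\pi\psi=m\otimes1$. The image of $m$ is a nonzero ideal. Lemma~\ref{lem:compl}, applied to $\ker m\subseteq B$, gives a sub-bimodule $D$ such that $m|_D$ has small kernel and small cokernel.

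Consider the induced map $D\otimes_\cA Y\to Y$. Its cokernel is small and $Y$ is not, so it is surjective. Its kernel is an extension of $\operatorname{Tor}_1^\cA(\cA/m(D),Y)$ by a quotient of $(D\cap\ker m)\otimes_\cA Y$, so the kernel is small. Since $X$ has no nonzero small submodule, the map $D\otimes_\cA Y\to X$ given by $\psi$ vanishes on this kernel. It descends to a section of $\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}(b)}
We induct on $\delta(L)$. By Proposition~\ref{prop:HR}(b), each $X^i$ is a direct sum of primitive parts $P^j$, so it suffices to treat these. The submodule $P^j_\sm=P^j\cap X^j_\sm$ is semisimple, by Proposition~\ref{prop:small} and the induction hypothesis. It is also graded. Proposition~\ref{prop:HR}(c) therefore gives a decomposition of $\gg$-supermodules
\[
P^j=P^j_\sm\oplus X,\qquad X=(P^j_\sm)^\perp ,
\]
in which $S_j$ is nondegenerate on $X$. Here we use that $K$-types have finite multiplicity.

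Clearly $X$ has no nonzero small submodule. If $X/N$ is small, then $N^\perp\subseteq X$ is killed by $\omega(\Ann X/N)$, so it is small. Hence $N^\perp=0$ and $N=X$. By Proposition~\ref{prop:large}, $X$ is semisimple. \qed

\section{The Kac--Wakimoto theorem}\label{sec:KW}
\noindent
The function $\ell$ governs the degrees in which a finite-dimensional simple supermodule can occur. We show that it also governs the sign of its superdimension, so that the two signs in~\eqref{eq:def} compensate each other.

\subsection{The sign of the superdimension}
The signs of superdimensions are known from the computation of Duflo--Serganova cohomology in~\cite{HW,GH}. We need them in terms of $\ell$.

\begin{lemma}\label{lem:sign}
Let $F$ run over the finite-dimensional simple $(\gg,G)$-supermodules with a given infinitesimal character and with weights in a given coset of the root lattice. Then the numbers $(-1)^{\ell(F)}\sdim F$ are either all nonnegative or all nonpositive.
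\end{lemma}

\begin{proof}
We may assume that the infinitesimal character is maximally atypical, by~\eqref{eq:KW}. We may also assume that the defect is positive, since otherwise there is at most one $F$. Choose $\bb$ whose simple roots contain $A=\{\epsilon_j-\delta_j:1\leq j\leq\defect(\gg)\}$. The Euler--Poincar\'e principle gives
\begin{equation}\label{eq:EP}
\sch F\cdot\frac{\prod_{\alpha\in\Delta_{\bar0}^+}(1-e^{-\alpha})}{\prod_{\gamma\in\Delta_{\bar1}^+}(1-e^{-\gamma})}=\sum_\mu a_\mu e^\mu,
\qquad a_\mu=\sum_k(-1)^{k+\varepsilon(\mu)}\dim H^k(\nn,F)_\mu .
\end{equation}
By~\eqref{eq:parity}, $a_\mu$ is zero or has sign $(-1)^{\ell(F)+\ell(L_\bb(\mu))+\varepsilon(\mu)}$. By~\eqref{eq:flip}, this sign is constant on $\mu+\ZZ A$ whenever $\mu$ is orthogonal to $A$.

Omit the factors with $\gamma\in A$ from the left-hand side of~\eqref{eq:EP}. The resulting series has finitely many terms in each coset of $\ZZ A$, so it has an image modulo $\ZZ A$. The coefficient of a coset $\bar\mu$ in this image is the stable value $a_{\bar\mu}$ of $a_{\mu-t\sum_{\beta\in A}\beta}$ for $t\gg0$.

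Put $x=\sum_{\beta\in A}e_\beta$. The Duflo--Serganova functor $\DS_x$~\cite{DS} preserves supercharacters modulo $\ZZ A$. Apply this to $F$ and to the sum of the positive root spaces outside $A$. It follows that the image above is $\sch\DS_x(F)$ times the Weyl denominator of $\gg_x$. The algebra $\gg_x$ is reductive or of type $\osp(1|2k)$. By the Weyl character formula, $a_{\bar\mu}$ for dominant $\bar\mu$ is the multiplicity, counted with parity, of the simple $\gg_x$-supermodule of highest weight $\bar\mu$ in $\DS_x(F)$.

The infinitesimal character of $F$ determines the highest weight $\bar\mu$ of the constituents of $\DS_x(F)$, except that for $\gg_x=\mathfrak{so}(2k)$ the last coordinate is determined only up to sign~\cite{DS,Ser}. In that case the two modules have equal dimensions. They also have equal multiplicities, because $\sch F$ is invariant under the Weyl group element that changes the signs of $\epsilon_1$, $\delta_1$ and the last $\epsilon$. In all cases
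\[
\sdim F=\sdim\DS_x(F)=\kappa\,a_{\bar\mu},
\]
with $\kappa$ and $\bar\mu$ independent of $F$. The lemma follows from the sign of $a_{\bar\mu}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{prop:exhaust}
Every cohomological simple Harish-Chandra supermodule $M$ is a direct summand of some $R^i\Gamma_T^K(L)$, where $L$ is a simple highest weight supermodule for a suitable choice of $\Delta_{\bar0}^+$.
\end{proposition}

\begin{proof}
Choose a simple $\even$-quotient $Y$ of $M$. Then $M$ embeds into the supermodule coinduced from $Y$, which restricts to $\bigwedge\odd^*\otimes Y$. Some $\even$-composition factor of $M$ is cohomological, so Lemma~\ref{lem:block} shows that $Y$ is a summand of some $R^i\Gamma_T^K(L_0)$. Coinduction is exact, preserves injectives, and commutes with $\Gamma_T^K$. Hence $M$ embeds into $R^i\Gamma_T^K(N)$, where $N\in\cO$ is coinduced from $L_0$. By the long exact sequence, $M$ is a subquotient of $R^i\Gamma_T^K(L)$ for a composition factor $L$ of $N$. It is a direct summand by Theorem~\ref{thmA}(b).
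\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $M$ is not cohomological, all assertions are trivial. Otherwise choose $L$ and $i$ as in Proposition~\ref{prop:exhaust}. By Theorem~\ref{thmA}(a), $M[-i]$ is a direct summand of $R\Gamma_T^K(L)$. Since $R\Gamma_K^G\circ R\Gamma_T^K=R\Gamma_T^G$, the supermodule $R^j\Gamma_K^G(M)$ is a direct summand of $R^{i+j}\Gamma_T^G(L)$. It is semisimple by Theorem~\ref{thmA}, applied with $G$ in place of $K$.

Let $F$ be a simple summand of $R^j\Gamma_K^G(M)$. Then $F[-i-j]$ is a direct summand of $R\Gamma_T^G(L)$, and adjunction gives $\Ext^{i+j}(F,L)\neq0$. In particular, $F$ has the infinitesimal character of $L$ and of $M$, and its weights lie in the same coset of the root lattice as those of $L$. Proposition~\ref{prop:ext} yields
\begin{equation}\label{eq:degree}
j\equiv\ell(F)+\ell(L)+i\pmod 2 .
\end{equation}
Thus each $F$ enters $\Theta_M$ with only one sign. The supercharacters of the $F$ are linearly independent, by our parity convention, so $\Theta_M\neq0$. This proves~(a).

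By~\eqref{eq:degree},
\[
\fsdim M=(-1)^{q+i+\ell(L)}\sum_j\sum_F\,[R^j\Gamma_K^G(M):F]\;(-1)^{\ell(F)}\sdim F .
\]
By Lemma~\ref{lem:sign}, no two terms of this sum have opposite signs. This proves~(b). At least one $F$ occurs, and every $F$ that occurs satisfies $\at(F)=\at(M)$. Part~(c) now follows from (b) and Serganova's theorem~\eqref{eq:KW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The restriction of $M$ to $\even$ is a finite direct sum of simple unitarizable modules. Hence $M$ is cohomological if and only if one of them is. A simple unitarizable $(\even,K)$-module is cohomological exactly when it has the infinitesimal character of a finite-dimensional $G$-module~\cite{Sal,VZ}. Now apply Theorem~\ref{thmB}.
\end{proof}

\end{document}
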